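\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\lw}{\overline{w}}
\newcommand{\lW}{\overline{\mathbf{W}}}
\newcommand{\lM}{\overline{\mathbf{M}}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{High-Precision Lewis Weights from Two Trace Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

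\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fazel, Lee, Padmanabhan, and Sidford that, for $p\geq4$, the $\ell_p$ Lewis weights of a full-rank $\mA\in\R^{m\times n}$ can be computed to relative error $\eps$ in $O(p^3\log(mp/\eps))$ rounds of leverage score computation. The proof covers every $p>2$ and gives $O(p\log(mp/\eps))$ rounds, matching the best known bound. We damp the Cohen--Peng iteration with step size $2/p$ and observe that the weights then never sum to more than $n$. This bounds the traces of the current Gram matrix and of its inverse, both measured relative to the optimal one, and these two traces confine every eigenvalue. The argument rests on the Cauchy--Schwarz and AM--GM inequalities. It uses no objective function, no entropy, and no separate step converting one notion of error into another.
\end{abstract}

\section{Introduction to Lewis Weights}\label{sec:intro}

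This paper concerns the computation of the following measure of the importance of the rows of a matrix.

\begin{definition}[\cite{Lew78,CP15}]\label{def:lw}
Let $\mA\in\R^{m\times n}$ have rank $n$ and nonzero\footnote{A zero row has weight zero and does not affect the other weights, so it may be discarded.} rows $a_1^\top,\dots,a_m^\top$, and let $p>0$. The $\ell_p$ Lewis weights of $\mA$ form the unique vector $\lw\in\R^m_{>0}$ such that, with $\lW=\mathrm{Diag}(\lw)$,
\begin{equation}\label{eq:lw}
\lw_i^{2/p}=a_i^\top\bigl(\mA^\top\lW^{1-2/p}\mA\bigr)^{-1}a_i\quad\text{for all } i\in[m].
\end{equation}
\end{definition}

\paragraph{Motivation.}
For $p=2$ these weights are the leverage scores of $\mA$, which have a closed form. The limiting case $p=\infty$ is the John ellipsoid problem. In between, the weights are defined only implicitly, and it is natural to ask how many leverage score computations it takes to find them.

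\paragraph{Our Goal.}
Given $\eps\in(0,1)$, we seek \emph{$\eps$-approximate Lewis weights}, meaning a vector $w$ with
\begin{equation}\label{eq:goal}
(1-\eps)w_i\leq\lw_i\leq(1+\eps)w_i\quad\text{for all } i\in[m].
\end{equation}
The number of rounds should be logarithmic in $m/\eps$, and the proof as elementary as possible.

\paragraph{Prior Results.}
Cohen and Peng \cite{CP15} settled the range $p<4$ by a contraction argument. For $p\geq4$, Fazel, Lee, Padmanabhan, and Sidford \cite{FLPS22} obtained $O(p^3\log(mp/\eps))$ rounds by combining quasi-Newton steps with a rounding procedure. Gribling, Sidford, and Zhang \cite{GSZ26} reduced the factor $p^3$ to $p^2$ using local relative smoothness.

Padmanabhan \cite{Pad26} reduced it to $p$, with the simplest earlier proof that we know. That proof has two stages. The first shows that the direct fixed-point iteration contracts the Kullback--Leibler (KL) divergence to $\lw$. The second turns a small divergence into a spectral approximation of the matrix in \eqref{eq:lw}. Chu and Li \cite{CL26} reached the same rate through mirror descent, and \cite{Pad26} reports an independent KL-based proof by Li Chen.

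\subsection{Our Contribution}

We prove the main theorem of \cite{FLPS22} in the following form, in which $p$ replaces $p^3$ and every $p>2$ is allowed.

\begin{theorem}[Main Theorem (Parallel)]\label{thm:par}
Let $\mA\in\R^{m\times n}$ have rank $n$, and let $p>2$ and $\eps\in(0,1)$. Algorithm~\ref{alg:main} returns $\eps$-approximate Lewis weights of $\mA$ after $O(p\log(mp/\eps))$ iterations, each of which computes the leverage scores of $\mD\mA$ for one diagonal matrix $\mD$. It takes $O(pmn^2\log(mp/\eps))$ work and $O(p\log(mp/\eps)\log^2m)$ depth.
\end{theorem}

The sequential theorem of \cite{FLPS22}, which required its own algorithm there, comes at no extra cost.

\begin{theorem}[Main Theorem (Sequential)]\label{thm:seq}
In the same setting, $\eps$-approximate Lewis weights can be found in $O(pm\log(mp/\eps))$ steps, each computing the leverage score of a single row of a matrix $\mD\mA$ with $\mD$ diagonal. The total time is $O(pmn^2\log(mp/\eps))$.
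\end{theorem}

\begin{remark}
The round count matches that of \cite{Pad26,CL26} and does not improve on it (Table~\ref{tab}). The contribution is the proof. In comparison with \cite{Pad26}, the KL divergence, Jensen's inequality, and the passage from divergence to spectral approximation are all gone. The two quantities we track are traces that bound the spectral error directly.
\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Reference & Rounds for $p\geq4$ & Analysis\\
\midrule
\cite{FLPS22} & $O(p^3\log(mp/\eps))$ & descent, rounding, and sensitivity of the optimum\\
\cite{GSZ26} & $O(p^2\log(m/\eps))$ & local relative smoothness\\
\cite{Pad26} & $O(p\log(mp/\eps))$ & KL contraction, then conversion to spectral error\\
\cite{CL26} & $O(p\log(mp/\eps))$ & mirror descent on a surrogate, then conversion\\
Theorem~\ref{thm:par} & $O(p\log(mp/\eps))$ & two trace bounds\\
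\bottomrule
\end{tabular}
\caption{Leverage score computations used to achieve \eqref{eq:goal}.}\label{tab}
\end{table}

\subsection{Overview of Approach}

Let $\lM=\mA^\top\lW^{1-2/p}\mA$. A positive definite guess $\mM$ for $\lM$ proposes the weights $w_i=(a_i^\top\mM^{-1}a_i)^{p/2}$, and these in turn propose the matrix $\mN=\mA^\top\mW^{1-2/p}\mA$. The iteration of \cite{CP15} replaces $\mM$ by $\mN$. For $p\geq4$ it overshoots: the guess $\mM=t\lM$ produces $\mN=t^{1-p/2}\,\lM$.

\paragraph{Our Approach.}
We move only part of the way, to
\[
\mM^+=\Bigl(1-\frac2p\Bigr)\mM+\frac2p\,\mN .
\]
When $n=1$, this is Newton's method for the equation $\mM^{p/2}=\|\mA\|_p^p$. In that case AM--GM shows that every step lands above the root. Then $\mN$ lies below the root, so the next step shrinks the error by a factor of $1-2/p$ or better.

The same reasoning works for matrices once ``above the root'' is read as $\sum_iw_i\leq n$. Every step lands in this region (Lemma~\ref{lem:inv}). Inside it, both $\Tr(\mM^{-1}\lM)$ and $\Tr(\lM^{-1}\mN)$ are at most $n$. Since the update is linear in $\mM$ and $\mN$, the excess of $\Tr(\lM^{-1}\mM)$ over $n$ decays geometrically (Lemma~\ref{lem:tr}). Finally, if a positive definite matrix and its inverse both have trace at most $n$ plus a small error, then the matrix is close to the identity.

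\subsection{Applications and Related Work}

\paragraph{Uses of Lewis weights.}
Rough approximations are enough for $\ell_p$ row sampling \cite{CP15}. High precision matters in evaluating the nearly optimal self-concordant barrier of Lee and Sidford \cite{LS19}, and in regularized D-optimal design; see \cite{FLPS22} for both.

\paragraph{Sources of the ingredients.}
Our update, starting point, and output rule are those of the first algorithm of \cite{GSZ26}, except for the step size. Theirs is $\Theta(1/p^2)$ for $p\geq4$, and ours is $2/p$. They also measure progress on the matrix, using the Bregman divergence of $-\log\det$; the sum of traces in \eqref{eq:sum} is the symmetrization of that divergence.

The inequality behind Lemma~\ref{lem:inv} is the log-convexity of $\mX\mapsto a^\top\mX^{-1}a$, which was used to analyze averaged iterates in \cite{Lee16,CCLY19}. We reprove it where it is needed. The estimate \eqref{eq:trN} is also a step in the KL contraction of \cite{Pad26}. To our knowledge, the new points are that the step size $2/p$ makes $\sum_iw_i\leq n$ an invariant, and that this invariant alone implies linear convergence.

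\subsection{Notation and Preliminaries}

Throughout, $\eta=2/p\in(0,1)$. For a vector such as $v$, the bold capital $\mV$ is the corresponding diagonal matrix, and powers of vectors are taken entrywise. As in the works above, we use exact real arithmetic, with scalar powers at unit cost. For $v\in\R^m_{>0}$, the leverage scores of $\mV^{1/2}\mA$ are
\[
\sigma_i(v)=v_i\,a_i^\top(\mA^\top\mV\mA)^{-1}a_i .
\]
They are the diagonal entries of an orthogonal projection of rank $n$, which gives the following.

\begin{fact}\label{fact}
For every $v\in\R^m_{>0}$, we have $0\leq\sigma_i(v)\leq1$ and $\sum_i\sigma_i(v)=n$.
\end{fact}

Equation \eqref{eq:lw} says that $\lw=\sigma(\lw^{1-\eta})$. With $\lM=\mA^\top\lW^{1-\eta}\mA$, we therefore have
\begin{equation}\label{eq:opt}
a_i^\top\lM^{-1}a_i=\lw_i^{\,\eta},\qquad \lw_i\leq1,\qquad \textstyle\sum_i\lw_i=n .
\end{equation}
We use AM--GM in the form $s^{1-\eta}t^\eta\leq(1-\eta)s+\eta t$ for $s,t\geq0$, and Cauchy--Schwarz in the form $(a^\top x)^2\leq(a^\top\mX^{-1}a)(x^\top\mX x)$ for $\mX\succ0$. All traces are evaluated by $\Tr(\mX\mA^\top\mV\mA)=\sum_iv_i\,a_i^\top\mX a_i$.

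\section{Our Algorithm}

\begin{algorithm}[ht]
\caption{\textbf{Damped Lewis Weight Iteration}}\label{alg:main}
\begin{algorithmic}
\Require Matrix $\mA\in\R^{m\times n}$, parameter $p>2$, accuracy $\eps\in(0,1)$
\State Set $\eta=2/p$, \ $T=\lceil p\log(p\sqrt m/\eps)\rceil$, \ and $v^{(0)}=\ones$.
\For{$k=0,1,\dots,T$}
\State $w^{(k)}_i\gets\bigl(\sigma_i(v^{(k)})/v^{(k)}_i\bigr)^{p/2}$ for all $i\in[m]$
\State $v^{(k+1)}\gets(1-\eta)\,v^{(k)}+\eta\,(w^{(k)})^{1-\eta}$
\EndFor
\State \Return $w^{(T)}$
\end{algorithmic}
\end{algorithm}

All vectors in Algorithm~\ref{alg:main} are positive, so the matrices $\mM_k=\mA^\top\mV^{(k)}\mA$ and $\mN_k=\mA^\top(\mW^{(k)})^{1-\eta}\mA$ are positive definite. In terms of them, the two lines of the loop read
\begin{equation}\label{eq:iter}
a_i^\top\mM_k^{-1}a_i=(w_i^{(k)})^{\eta},\qquad \mM_{k+1}=(1-\eta)\mM_k+\eta\,\mN_k .
\end{equation}

\section{Analysis of the Damped Iteration}

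We first establish the invariant, then deduce the two trace bounds, and then read off the theorems.

\begin{lemma}[Total Weight]\label{lem:inv}
Every iterate satisfies $\sum_iw_i^{(k)}\leq n$.
\end{lemma}

\begin{proof}
At the start, $w_i^{(0)}=\sigma_i(\ones)^{p/2}\leq\sigma_i(\ones)$, so Fact~\ref{fact} gives the claim. For the iterate $k+1$, fix $i$ and put $x=\mM_{k+1}^{-1}a_i$. By \eqref{eq:iter}, AM--GM, and Cauchy--Schwarz, in that order,
\[
a_i^\top x=x^\top\mM_{k+1}x
\;\geq\;(x^\top\mM_kx)^{1-\eta}(x^\top\mN_kx)^{\eta}
\;\geq\;\frac{(a_i^\top x)^2}{(a_i^\top\mM_k^{-1}a_i)^{1-\eta}\,(a_i^\top\mN_k^{-1}a_i)^{\eta}} .
\]
Since $a_i^\top x=(w_i^{(k+1)})^\eta>0$, rearranging and raising to the power $1/\eta$ gives
\[
w_i^{(k+1)}\leq(w_i^{(k)})^{1-\eta}\,a_i^\top\mN_k^{-1}a_i=\sigma_i\bigl((w^{(k)})^{1-\eta}\bigr).
\]
These leverage scores sum to $n$.
\end{proof}

\begin{lemma}[Two Trace Bounds]\label{lem:tr}
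Every iterate satisfies
\[
\Tr(\mM_k^{-1}\lM)\leq n\qquad\text{and}\qquad\Tr(\lM^{-1}\mM_k)\leq n+(1-\eta)^km .
\]
\end{lemma}

\begin{proof}
Both $\lw$ and $w^{(k)}$ have sum at most $n$. Hence \eqref{eq:opt}, \eqref{eq:iter}, and AM--GM give
\begin{align}
\Tr(\mM_k^{-1}\lM)&=\textstyle\sum_i\lw_i^{\,1-\eta}(w_i^{(k)})^{\eta}\leq n,\label{eq:trM}\\
\Tr(\lM^{-1}\mN_k)&=\textstyle\sum_i(w_i^{(k)})^{1-\eta}\,\lw_i^{\,\eta}\leq n.\label{eq:trN}
\end{align}
The first line is the first claim. The second line and \eqref{eq:iter} yield
\[
\Tr(\lM^{-1}\mM_{k+1})-n\leq(1-\eta)\bigl(\Tr(\lM^{-1}\mM_k)-n\bigr).
\]
The second claim follows by induction from $\Tr(\lM^{-1}\mM_0)=\sum_i\lw_i^{\,\eta}\leq m$.
\end{proof}

\subsection{Proof of Main Theorem (Parallel)}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
\emph{Correctness.} Write the eigenvalues of $\lM^{-1/2}\mM_T\lM^{-1/2}$ as $e^{s_1},\dots,e^{s_n}$. By the inequality $s^2\leq e^s+e^{-s}-2$, Lemma~\ref{lem:tr}, and the choice of $T$,
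\begin{equation}\label{eq:sum}
\sum_{j=1}^ns_j^2\;\leq\;\Tr(\lM^{-1}\mM_T)+\Tr(\mM_T^{-1}\lM)-2n\;\leq\;me^{-2T/p}\;\leq\;(\eps/p)^2 .
\end{equation}
Thus $e^{-\eps/p}\,\mM_T^{-1}\preceq\lM^{-1}\preceq e^{\eps/p}\,\mM_T^{-1}$. Evaluating these quadratic forms at $a_i$ and raising to the power $p/2$ gives
\[
e^{-\eps/2}\,w_i^{(T)}\leq\lw_i\leq e^{\eps/2}\,w_i^{(T)},
\]
which implies \eqref{eq:goal}.

\emph{Cost.} There are $T+1=O(p\log(mp/\eps))$ iterations. Each consists of $O(m)$ entrywise operations and one leverage score computation, with $\mD=(\mV^{(k)})^{1/2}$. That computation has the standard cost of $O(mn^2)$ work and $O(\log^2m)$ depth.\footnote{Forming $\mM_k$, and evaluating the $m$ quadratic forms once $\mM_k^{-1}$ is known, take $O(mn^2)$ work and $O(\log m)$ depth. For the inversion, Preparata and Sarwate \cite{PS78} show that if $n\times n$ matrices can be multiplied in $O(n^\gamma)$ work and $O(\log n)$ depth, then they can be inverted in $O(n^{\gamma+1/2})$ work and $O(\log^2n)$ depth. One may take $\gamma=2.38$ \cite{CW90}, so this work is $O(n^3)=O(mn^2)$.}
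\end{proof}

\subsection{Proof of Main Theorem (Sequential)}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Run Algorithm~\ref{alg:main}, computing the $m$ leverage scores of each iteration one after another. This makes $m(T+1)$ steps. Each takes $O(n^2)$ time given $\mM_k^{-1}$, which is formed once per iteration in $O(mn^2)$ time.
\end{proof}

\end{document}
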